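\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}
\title{An elementary proof of Galois uniformity\\ for quadratic polynomials over $k(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hindes's finite index theorem for the arboreal representations of stable quadratic polynomials over $k(t)$ in characteristic zero. A single differentiation and a congruence in $k[t]$ replace the height bound for integral points on elliptic curves. The constants also improve: the uniform bound on the index drops from $2^{65519}$ to $2^{120}$.
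\end{abstract}

The Galois groups of the iterates of a quadratic polynomial are governed by the factorizations of the elements of its critical orbit. Over a number field, it is hard to show that these elements are far from being squares. Over a field of rational functions, square factors can be detected by differentiating. We show that this observation is enough to prove the uniformity theorem of Hindes \cite[Theorem 1]{Hindes}.

We keep the notation of \cite{Hindes}. Thus $k$ has characteristic zero, $R:=k[t]$ and $K=K_0:=k(t)$. The height $h(a)$ of $a\in R$ is its degree, with $h(0):=0$, and $a'$ is the derivative of $a$ with respect to $t$. Throughout,
\[\phi(x)=(x-\gamma)^2+c,\qquad \gamma,c\in R,\]
and $\phi^n$ is the $n$-fold composite of $\phi$.

Write $K_n$ for the splitting field of $\phi^n$ over $K$, and put $G_n(\phi):=\Gal(K_n/K)$. When the iterates are separable, the successive preimages of $0$ form an infinite binary rooted tree $T_\infty(\phi)$, whose truncation at level $n$ is denoted $T_n(\phi)$. The Galois action makes $G_\infty(\phi):=\varprojlim G_n(\phi)$ a closed subgroup of $\Aut(T_\infty(\phi))$. Since
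\begin{equation}\label{Kummer}
K_n=K_{n-1}\big(\sqrt{\beta-c}\;:\;\phi^{n-1}(\beta)=0\big),
\end{equation}
we have $|K_n:K_{n-1}|\leq2^{2^{n-1}}$. The extension is called \emph{maximal} when equality holds.

Hindes shows that if $K_n/K_{n-1}$ is not maximal, then the square-free part of $\phi^n(\gamma)$ is small. He then bounds $n$ by applying Mason's height bound for hyperelliptic equations \cite{Mason}, together with a genus estimate, to a twist of an elliptic curve. Ferraguti and Micheli \cite{FM} recover finiteness of the index while extending the method to positive characteristic. They derive the height bound from the $abc$ theorem and the Hurwitz formula in auxiliary function fields. The ineffective or non-uniform part of the problem can also be approached through the general results on square-free primitive divisors in \cite{GNT}, and a direct argument over $\mathbb{Z}[t]$, under parity conditions on the coefficients, appears in \cite[\S5]{DHHJ}.

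We keep Hindes's first step and replace the second with Lemma \ref{key} below, a short computation with polynomials. No curves, genus estimates or $abc$ inequalities are needed. Beyond basic Galois theory, we use only Kummer theory for square roots and Hensel's lemma for power series. The hypotheses of the theorem are as follows.

\begin{definition}
The polynomial $\phi$ is \emph{stable} if $\phi^n$ is irreducible over $K$ for every $n\geq1$. It is \emph{post-critically infinite} if $\{\phi^n(\gamma):n\geq1\}$ is an infinite set.
\end{definition}

\begin{definition}
The \emph{height} of $\phi$ is $h(\phi):=\max\{h(\gamma),h(c)\}$.
\end{definition}

\begin{theorem}[\emph{Finite Index Theorem}]\label{main}
Suppose that $\phi$ is stable and post-critically infinite, and that $h(\phi)>0$. Then $G_\infty(\phi)$ has finite index in $\Aut(T_\infty(\phi))$. More precisely:
\begin{enumerate}
\item If $h(\gamma)\neq h(c)$, then $K_n/K_{n-1}$ is maximal for every $n\geq8$, and
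\[\log_2\big|\Aut(T_\infty(\phi)):G_\infty(\phi)\big|\leq 2^7-8=120.\]
\item If $h(\gamma)=h(c)$ and $h(\gamma-c)\neq0$, put $r:=h(\gamma)/h(\gamma-c)$. Then $K_n/K_{n-1}$ is maximal for every $n\geq2\log_2(20r)$, and
\[\log_2\big|\Aut(T_\infty(\phi)):G_\infty(\phi)\big|<C(r):=16r\,(21+2\log_2r).\]
\item If $h(\gamma-c)=0$, then $K_n/K_{n-1}$ fails to be maximal for at most one $n$, and for no $n$ when $h(\gamma)$ is odd. In particular, there are at most $h(\gamma)-1$ such $n$.
\end{enumerate}
\end{theorem}

Each part implies the corresponding part of \cite[Theorem 1]{Hindes}. There, part 1 has $n\geq17$ and the bound $65519$, part 2 has $n>2\log_2(78r)+9$, and part 3 has the count $h(\gamma)-1$. The quantity $C(r)$ is left unspecified there. We read it as a constant depending only on $r$, which is what the proof in \cite{Hindes} supplies, with a value of order $r^2$.

\begin{proof}
Put $a_m:=\phi^m(\gamma)$. We begin with a known criterion for maximality, which comes from work of Stoll \cite[Lemma 1.6]{Stoll} and Jones \cite[Theorem 3.3]{Jones}. We include a direct proof.

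\begin{lemma}\label{maximal}
Let $n\geq1$ and let $\phi^{n-1}$ be irreducible. Suppose that $a_n$ has a root $\tau\in\bar{k}$ of odd multiplicity which is not a root of any of $a_1,\dots,a_{n-1}$. Then $K_n/K_{n-1}$ is maximal.
\end{lemma}

\begin{proof}
Let $\psi\in\bar{k}[x]$ be obtained from $\phi$ by setting $t=\tau$. The derivative of $\psi^{n-1}(x)$ with respect to $x$ is $\prod_{j=0}^{n-2}2\big(\psi^j(x)-\gamma(\tau)\big)$. A multiple root $x_0$ of $\psi^{n-1}$ would therefore satisfy $\psi^j(x_0)=\gamma(\tau)$ for some $0\leq j\leq n-2$. This gives $a_{n-1-j}(\tau)=\psi^{n-1}(x_0)=0$, contrary to hypothesis. So $\psi^{n-1}$ has simple roots. By Hensel's lemma, $\phi^{n-1}$ splits over $\bar{k}[[t-\tau]]$, and its roots $\beta$ have distinct constant terms. We may thus regard $K_{n-1}$ as a subfield of $\bar{k}((t-\tau))$.

Now $a_n=\phi^{n-1}(c)=\prod_\beta(c-\beta)$, and at most one factor vanishes at $\tau$. Hence one factor $c-\beta_0$ has odd order at $\tau$, and the others have order zero. Suppose that $\prod_{\beta\in S}(\beta-c)$ is a square in $K_{n-1}$ for some non-empty set $S$ of roots. As $G_{n-1}(\phi)$ is transitive on the roots, we may conjugate and assume that $\beta_0\in S$. The product then has odd order, which is impossible for a square. So the $2^{n-1}$ elements $\beta-c$ are independent modulo squares, and Kummer theory applied to (\ref{Kummer}) gives $|K_n:K_{n-1}|=2^{2^{n-1}}$.
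\end{proof}

The next lemma takes the place of the height bound for integral points.

\begin{lemma}\label{key}
Let $b,c\in R$ have height at most $H$, and suppose that $b$, $c$ and $b^2+c$ are non-zero. If $v,d,y\in R$ satisfy
\[(v^2+b)^2+c=d\cdot y^2,\]
then $h(v)\leq h(d)+4H$.
\end{lemma}

\begin{proof}
We may assume that $h(v)>H$. We will construct a non-zero multiple of $v$ of small degree. Put $u:=v^2+b$, so that $h(u)=2h(v)$ and $h(u^2+c)=4h(v)$. Since $y$ divides both $u^2+c=dy^2$ and its derivative, it divides
\[2u'(u^2+c)-u(u^2+c)'=2cu'-c'u.\]
Write $2cu'-c'u=qy$ with $q\in R$. Then
\[q^2(u^2+c)-d\,(2cu'-c'u)^2=0.\]
Modulo $v$ we have $u\equiv b$ and $u'=2vv'+b'\equiv b'$. Therefore $v$ divides
\[P:=q^2(b^2+c)-d\,(2cb'-c'b)^2.\]

It remains to find the degree of $P$. For $w\in\{u,b\}$, set
\[\Omega(w):=\frac{(2cw'-c'w)^2}{c^2(w^2+c)}=\Big(\frac{2w'}{w}-\frac{c'}{c}\Big)\Big(\frac{(w^2+c)'}{w^2+c}-\frac{c'}{c}\Big).\]
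Since $\Omega(u)=q^2/(dc^2)$, we have
\begin{equation}\label{P}
P=d\,c^2\,(b^2+c)\cdot\big(\Omega(u)-\Omega(b)\big).
\end{equation}
For non-zero $f\in R$, the function $tf'/f$ takes the value $h(f)$ at $t=\infty$. Hence the value of $t^2\Omega(w)$ at $t=\infty$ is the integer
\[\big(2h(w)-h(c)\big)\big(h(w^2+c)-h(c)\big).\]
For $w=u$ both factors exceed $3H$, while for $w=b$ both have absolute value at most $2H$. So the two integers differ. As $k$ has characteristic zero, $t^2\big(\Omega(u)-\Omega(b)\big)$ is finite and non-zero at infinity. By (\ref{P}), it follows that $P\neq0$ and
\[h(v)\leq h(P)=h(d)+2h(c)+h(b^2+c)-2\leq h(d)+4H.\qedhere\]
\end{proof}

We now prove Theorem \ref{main}. Put
\[b:=c-\gamma,\qquad H:=h(\phi),\qquad\delta:=h(b)\leq H,\qquad u_m:=a_m-\gamma,\]
so that $u_1=b$, $u_{m+1}=u_m^2+b$ and $a_{m+1}=u_m^2+c$. By stability, no $\phi^m$ with $m\geq1$ has a root in $K$. Hence all of the $a_m$ and $\phi^m(0)$ are non-zero. In particular, this holds for $a_1=c$ and $a_2=b^2+c$.

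It suffices to control the non-maximal levels. Indeed, $|\Aut(T_n(\phi))|=2^{2^n-1}$, so the index of $G_n(\phi)$ in $\Aut(T_n(\phi))$ is unchanged on passing through a maximal level. Moreover, $|G_N(\phi)|\geq2^N$ by irreducibility. Therefore, if $K_n/K_{n-1}$ is maximal for all $n>N$, then
\begin{equation}\label{index}
\log_2\big|\Aut(T_\infty(\phi)):G_\infty(\phi)\big|=\log_2\big|\Aut(T_N(\phi)):G_N(\phi)\big|\leq2^N-1-N.
\end{equation}

Suppose that $K_n/K_{n-1}$ is not maximal, and write $a_n=d_n\cdot y_n^2$ with $d_n,y_n\in R$ and $d_n$ square-free (possibly constant). By Lemma \ref{maximal},
\begin{equation}\label{old}
\text{every root of $d_n$ in $\bar{k}$ is a root of $a_m$ for some $1\leq m<n$.}
\end{equation}

Assume first that $\delta>0$ and $n\geq8$. As observed in \cite{Hindes}, a common root of $a_m$ and $a_n=\phi^{n-m}(a_m)$ is a root of $\phi^{n-m}(0)$. We use this for $m\geq n-3$. Since every root of $\phi(0)$ is a root of $\phi^2(0)$, we find from (\ref{old}) that
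\[d_n\;\big|\;a_1a_2\cdots a_{n-4}\cdot\phi^2(0)\cdot\phi^3(0).\]
By induction, $h(\phi^m(0))\leq2^mH$ and $h(u_m)=2^{m-1}\delta$. The latter gives
\[h(a_m)\leq\max\{2^{m-1}\delta,H\}\leq2^{m-1}\delta+(H-\delta).\]
Adding degrees, we obtain
\[h(d_n)<2^{n-4}\delta+(n-4)(H-\delta)+12H.\]
On the other hand, $a_n=(u_{n-2}^2+b)^2+c$, so Lemma \ref{key} with $v=u_{n-2}$ gives
\[2^{n-3}\delta\leq h(d_n)+4H.\]
Combining the last two inequalities and writing $r:=H/\delta\geq1$, we conclude that
\begin{equation}\label{final}
2^{n-4}<16r+(n-4)(r-1).
\end{equation}

\textbf{Part (1).} Here $\delta=H$, so (\ref{final}) reads $2^{n-4}<16$. This is false for $n\geq8$. Hence all levels $n\geq8$ are maximal, and (\ref{index}) with $N=7$ gives the bound $120$.

\textbf{Part (2).} Here $r=h(\gamma)/h(\gamma-c)$. By (\ref{final}), a non-maximal level $n\geq8$ satisfies
\[2^n<16r\,(n+12)\leq20r\cdot2^{n/2}.\]
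The second inequality is an equality at $n=8$, and persists because $(n+12)/2^{n/2}$ decreases. Hence $n<2\log_2(20r)<9+2\log_2r$. Substituting this into the first inequality gives $2^n<C(r)$. Both conclusions also hold trivially for $n\leq7$. Now apply (\ref{index}) with $N$ the last non-maximal level, or with $N=0$ if there is none.

\textbf{Part (3).} Here $b$ is constant, so $h(\gamma)=H>0$ and the $u_m$ are constants. They are distinct because the critical orbit is infinite. Thus the polynomials $a_m=\gamma+u_m$ are pairwise coprime, and each has degree $H$ and derivative $\gamma'\neq0$. If the level $n$ is not maximal, then $d_n$ is constant by (\ref{old}). So $H$ is even, and $y_n$ is a divisor of $a_n'=\gamma'$ of degree $H/2$. Two non-maximal levels would give two coprime divisors of $\gamma'$ of degree $H/2$, which is impossible since $h(\gamma')=H-1$. The index is finite by (\ref{index}), and Theorem \ref{main} is proved.
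\end{proof}

\begin{remark}
The first step of Lemma \ref{key} is classical. Differentiating a polynomial Pell equation goes back to Abel \cite{Abel}, and the same kind of divisibility underlies the Wronskian proof of the Mason--Stothers theorem \cite{Snyder}. For equations $dy^2=f(x)$ in which the cubic $f$ has constant coefficients, it bounds $h(x)$ immediately; see \cite[Lemma 3.2]{Conceicao}. Products of logarithmic derivatives such as $\Omega$ are also familiar auxiliary functions in Nevanlinna theory. In our situation, the divisibility alone gives only $h(y)<h(u)+H$, which says nothing about $d$. The additional step is to reduce the differential equation for $u$ modulo $v$.
\end{remark}

\begin{remark}
In the setting of part 3, an argument of Pink recorded in \cite[Remark 3]{Hindes} bounds the index by the largest power of $2$ dividing $h(\gamma)$. In particular, the case of odd $h(\gamma)$ was already known.
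\end{remark}

Since the proof treats one level at a time, it also gives a finite test for stability; compare \cite[Proposition 1]{Hindes}.

\begin{corollary}
Suppose that $h(\gamma)\neq h(c)$ and that $\phi^7$ is irreducible. Then $\phi$ is stable, and
\[\big|\Aut(T_\infty(\phi)):G_\infty(\phi)\big|=\big|\Aut(T_7(\phi)):G_7(\phi)\big|.\]
\end{corollary}

\begin{proof}
Let $n\geq8$ and assume inductively that $\phi^{n-1}$ is irreducible. Then so are the lower iterates, and hence $a_m$ and $\phi^m(0)$ are non-zero for $1\leq m<n$. Also $a_n\neq0$, as it has degree $2^{n-1}h(\phi)$. Nothing more was used at level $n$ in the proof of part 1, so $K_n/K_{n-1}$ is maximal. In particular, $\phi(x)-\beta$ is irreducible over $K(\beta)$ for each root $\beta$ of $\phi^{n-1}$. The roots of $\phi^n$ therefore have degree $2^n$ over $K$, which completes the induction. The equality of indices is (\ref{index}) with $N=7$.
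\end{proof}

We do not expect the constants in Theorem \ref{main} to be sharp. For instance, the logarithm in $C(r)$ comes from allowing each of the early terms $a_m$, whose degrees are about $h(\gamma)$, to share all of its roots with $a_n$. It would be interesting to know whether this factor can be removed by an equally short argument.

\end{document}
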